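\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
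\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lines on pairs of quadrics]{Lines on pairs of quadrics\\ in eight, nine and ten variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72 (11E12, 11H06, 14G05, 14G12)}

\begin{document}
\begin{abstract}
Let $X$ be a smooth intersection of two quadrics in $n$ variables over a
number field. The Hasse principle for lines on $X$ is known for $n\geq11$
and expected for $n\geq8$. We obtain unconditional results in the three
remaining cases. For $n=10$ the Hasse principle holds. For $n=9$ there is a
rational line as soon as there is a plane over every completion. For $n=8$
and $n=9$ the variety of lines satisfies the Hasse principle and weak
approximation for $100\%$ of all $X$, ordered by the size of the coefficients.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

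Throughout, $k$ is a number field and $X\subset\PP^{n-1}_k$ is a smooth
complete intersection of two quadrics $Q_0=Q_1=0$. We denote by $F_r(X)$ the
variety of $r$-planes on $X$. Browning, Chan and Rome
\cite[Theorem~1.1]{BCR} recently established the Hasse principle and weak
approximation for $F_1(X)$ when $n\geq11$. As they explain, a conjecture of
Colliot-Th\'el\`ene predicts the same for all $n\geq8$. They reach that range
in \cite[Theorem~1.3]{BCR} by assuming the finiteness of Tate--Shafarevich
groups and appealing to Morgan and Skorobogatov \cite{MS}. Our purpose is to
treat $8\leq n\leq10$ without any unproved hypothesis. We begin with a result
about individual intersections.

\begin{theorem}\label{thm:lines}
Suppose that either
\begin{enumerate}
\item $n\geq10$ and $X$ contains a line over every completion of $k$; or
\item $n=9$ and $X$ contains a plane over every completion of $k$.
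\end{enumerate}
Then $F_1(X)(k)$ is nonempty and dense in $F_1(X)(\A_k)$.
\end{theorem}

Part (1) comes from inserting Wei's recent theorem on intersections in $\PP^6$
\cite{Wei} into the argument of \cite{BCR}, and the substance of the theorem
lies in part (2). There the same argument would require the Hasse principle for
smooth intersections in $\PP^5$, which is open. The closest precedent is due to
Iyer and Parimala \cite{IP}, and was reproved in \cite[Th\'eor\`eme~1.3]{CT}.
It gives a rational point on an intersection in $\PP^5$ that contains a line
over every completion, provided that the associated genus $2$ curve has a
point of odd degree. Part (2) has no global hypothesis of this kind, and its
local hypothesis is automatic at all but finitely many places.

For $n\geq11$ only the real places matter, by \cite[Theorem~1.1]{BCR}. This is
false for $n=10$. Indeed, let $v$ be a finite place and let $\psi$ be an
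anisotropic quaternary form over $k_v$. The pair
\[
 Q_0=\psi(x_1,\dots,x_4)+x_9x_{10},\qquad Q_1=\psi(x_5,\dots,x_8)
\]
vanishes on no $k_v$-line, and by compactness neither does any nearby pair.
Weak approximation on the coefficients now gives a smooth $X$ over $k$ with a
line at each real place but with none over $k_v$.

Theorem~\ref{thm:lines} extends to linear spaces of any dimension. The
corresponding range in \cite[Corollary~1.2]{BCR} is $n\geq3r+8$.

\begin{corollary}\label{cor:planes}
Let $r\geq1$. Suppose that either $n\geq3r+7$ and $F_r(X)(\A_k)\ne\varnothing$,
or $n=3r+6$ and $F_{r+1}(X)(\A_k)\ne\varnothing$. Then $F_r(X)(k)$ is nonempty
and dense in $F_r(X)(\A_k)$.
\end{corollary}

Our second theorem covers the rest of the conjectured range for lines, apart
from a set of density zero. Let $\oo$ be the ring of integers of $k$, let
$d=[k:\QQ]$ and let $k_\infty=k\otimes\RR$. We define the \emph{size} of
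$x\in k_\infty^M$ to be $\|x\|=\max_{i,\tau}|\tau(x_i)|^d$, where $\tau$ runs
over the complex embeddings of $k$. For $Y\geq1$ there are $\asymp Y^M$ vectors
in $\oo^M$ of size at most $Y$. Forms and matrices are identified with their
vectors of coefficients.

\begin{theorem}\label{thm:density}
Let $n=8$ or $9$. Among the pairs of quadratic forms in $n$ variables over
$\oo$ of size at most $A$, the proportion for which $X$ is smooth and $F_1(X)$
satisfies the Hasse principle and weak approximation tends to $1$ as
$A\to\infty$. Moreover, a positive proportion of these $X$ contain a $k$-line.
\end{theorem}

Thus almost all intersections with a line over every completion have a
rational line. The model for this statement is the theorem of Browning,
Le~Boudec and Sawin \cite{BLS} on points of random Fano hypersurfaces. We
stress that we do not prove the Hasse principle for \emph{every} $X$ when
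$n=8$ or $9$. Remark~\ref{rem:limit} shows where our method stops.

\medskip

We now outline the proofs. The lines through a general point $p\in X$ form a
smooth intersection of two quadrics $Y_p$ in $n-3$ variables, and this is the
reduction used in \cite{BCR}. By a theorem of Salberger \cite{Sal}, an
intersection in $\PP^5$ satisfies the Hasse principle if it contains a conic.
When $n=9$, the pencil of $X$ acquires a singular member over an extension of
odd degree. We take $p$ in the polar hyperplane of its vertex, so that the
pencil of $Y_p$ inherits a singular member. That member contains a plane
precisely when a certain quadratic form in $p$ is represented by a fixed
binary form. We meet this condition over a further extension of odd degree,
using the fibration theorem of Harpaz and Wittenberg \cite{HW}. The plan of
producing a conic in order to apply Salberger's theorem is found in \cite{CT},
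and Wei \cite{Wei} was led by it to zero-cycles on a different auxiliary
variety. The details are in Section~\ref{sec:nine}.

Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}. As in
\cite{BLS}, we compute a second moment using the geometry of numbers. The
quadrics through two skew lines are spanned by products of linear equations
for the lines. When $n=8$, at the height where rational lines should first
appear, these products have the same order of magnitude $A$ as the quadrics
being counted. This gives upper bounds for all pairs of lines. The linear
relations between the products then give an asymptotic formula for almost all
pairs.

\section{Nine and ten variables}\label{sec:nine}

\subsection{Linear spaces through a point}

Let $B_0,B_1$ be the symmetric bilinear forms attached to $Q_0,Q_1$. We use the
same letter for a projective point and a vector representing it. If $p\in X(K)$
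for a field $K\supset k$, then $Q_0,Q_1$ induce forms on the space
\[
 E_p=\{y\in K^n:B_0(p,y)=B_1(p,y)=0\}/Kp
\]
of dimension $n-3$. Their common zeros form a variety $Y_p\subset\PP(E_p)$,
whose $(r-1)$-planes correspond to the $r$-planes on $X$ through $p$. Recall
that $X$ is smooth if and only if $\det(sQ_0+tQ_1)$ has $n$ distinct roots in
$\PP^1$. We shall use the following known results.

\begin{proposition}\label{prop:known}
Let $X\subset\PP^{n-1}_k$ be a smooth complete intersection of two quadrics and
let $r\geq0$.
\begin{enumerate}
\item If $n\geq2r+4$, the scheme $F_r(X)$ is smooth, projective and
geometrically integral, of dimension $(r+1)(n-2r-3)$. If $n\geq7$, then $Y_p$
is a smooth complete intersection for general $p\in X$.
\item If $X$ contains an $r$-plane over an extension of odd degree, then it
contains one over $k$.
\item If $n\geq7$, then $X$ satisfies the Hasse principle.
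\item If $n=6$ and some quadric in the pencil contains a $k$-plane, then $X$
satisfies the Hasse principle.
\item If $n\geq2r+6$ and $F_r(X)(k)\ne\varnothing$, then $F_r(X)$ satisfies
weak approximation.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) see \cite[Proposition~2.14 and the appendix]{CT}. Part (2) combines
theorems of Amer and Springer \cite[Propositions~2.3 and~2.4]{CT}. Part (3) is
in \cite{CSS} for $n\geq9$, in \cite{HB} for $n=8$, and in
\cite[Theorem~1.1]{Wei} for $n=7$. Part (4) is Salberger's theorem \cite{Sal};
see \cite[Th\'eor\`eme~2.21]{CT}. Part (5) is \cite[Corollary~3.10]{JS}.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $s\geq1$. If $X$ contains an $(s+1)$-plane over a field $K$, then $Y_p$
contains an $(s-1)$-plane over $K$ for every $p\in X(K)$.
\end{lemma}

\begin{proof}
Let $Q_0,Q_1$ vanish on a space $V$ of dimension $s+2$. If $p\in V$, then
$V/Kp$ is a subspace of $E_p$ of dimension $s+1$. Otherwise the two linear
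equations defining $E_p$ cut out a subspace of $V$ of dimension at least $s$,
which injects into $E_p$.
\end{proof}

The next result is a variant of the choice of base point in
\cite[Section~2.3]{BCR}.

\begin{proposition}\label{prop:step}
Let $s\geq1$ and $n\geq2s+6$, and suppose that $F_s(X)(\A_k)\ne\varnothing$.
Then there exists $p\in X(k)$ such that $Y_p$ is a smooth complete intersection
and $F_{s-1}(Y_p)(\A_k)\ne\varnothing$.
\end{proposition}

\begin{proof}
The variety $F_{s+1}(X)$ is geometrically integral. It therefore has
$k_v$-points for all $v$ outside a finite nonempty set $S$, and
Lemma~\ref{lem:plane} deals with these places for any choice of $p$.

The variety $I$ of pairs $(p,\Pi)$ with $p\in\Pi\in F_s(X)$ is smooth and
geometrically integral. It maps onto $X$, by Lemma~\ref{lem:plane} over
$\overline k$. Let $I^\circ$ be a dense open subset on which this map is smooth
and $Y_p$ is a smooth complete intersection. By the implicit function theorem,
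the image of $I^\circ(k_v)$ in $X(k_v)$ is nonempty and open. Parts (3) and (5)
of Proposition~\ref{prop:known} provide a point $p\in X(k)$ lying in this image
for each $v\in S$.
\end{proof}

\subsection{A singular member of the pencil}\label{sec:singular}

In this subsection and the next we assume that $n=9$, that $X$ contains a plane
over every completion of $k$, and that $Q_0$ is singular. Since $X$ is smooth,
the kernel of $Q_0$ is spanned by a single vector $e$, and $Q_1(e)\ne0$. In
suitable coordinates $(x,y)\in k^8\times k$ we therefore have
\[
 Q_0=q_0(x),\qquad Q_1=q_1(x)+cy^2,
\]
with $q_0$ nonsingular and $c\ne0$. As
$\det(sQ_0+tQ_1)=ct\det(sq_0+tq_1)$, the hyperplane section
\[
 Z=\{q_0=q_1=0\}\subset\PP^7
\]
is smooth. Let $b_0,b_1$ be the bilinear forms of $q_0,q_1$. Define a linear map
$\Theta$ by $b_1(x,x')=b_0(\Theta x,x')$, and put
\[
 q_2(x)=q_0(\Theta x),\qquad D=\{q_0=q_1=q_2=0\}\subset Z.
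\]
Over $\overline k$ we may write $q_j=\sum_i\theta_i^jx_i^2$ for $0\leq j\leq2$,
with distinct $\theta_i$. By the Vandermonde determinant, a point of $D$ has at
least four nonzero coordinates, and the three gradients are independent there.
Hence $D$ is a smooth complete intersection of dimension four. In particular it
is geometrically integral. We write $\HH$ for the hyperbolic plane.

\begin{lemma}\label{lem:local}
We have $q_0\cong3\HH\perp\phi$ for a nonsingular binary form $\phi$ over $k$.
The variety
\[
 W^\circ=\{[x:z]\in\PP^9: x\ne0,\ q_0(x)=q_1(x)=0,\ q_2(x)=\phi(z)\}
\]
is smooth and geometrically integral, and has points over every completion of
$k$.
\end{lemma}

\begin{proof}
Let $V\subset k_v^9$ be a space of dimension three on which $Q_0,Q_1$ vanish.
Since $e\notin V$, its projection $V'\subset k_v^8$ has dimension three, and it
is totally isotropic for $q_0$. This holds for all $v$, so the first assertion
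follows from the Hasse--Minkowski theorem and Witt cancellation. It also
follows that the form induced by $q_0$ on $V'^\perp/V'$ is isomorphic to $\phi$
over $k_v$.

Choose a nonzero vector $(a,0)\in V$. For any $(x,y)\in V$ we have
\[
 b_0(\Theta a,x)=b_1(a,x)=B_1((a,0),(x,y))=0.
\]
Thus $\Theta a\in V'^\perp$, and so $q_2(a)=\phi(z)$ for some $z\in k_v^2$.
This gives a point of $W^\circ(k_v)$.

Smoothness of $W^\circ$ follows from that of $Z$ where $z\ne0$, and from that of
$D$ where $z=0$. The fibres of $W^\circ\to Z$ are curves, so every geometric
component of $W^\circ$ dominates $Z$. The generic fibre is a smooth affine
conic, whence $W^\circ$ is geometrically integral.
\end{proof}

\begin{lemma}\label{lem:conic}
There is a dense open subset $W'\subset W^\circ$ such that $X$ contains a line
over every finite extension $K/k$ with $W'(K)\ne\varnothing$.
\end{lemma}

\begin{proof}
For $a\in Z$, let $\rho_0,\rho_1$ be the forms induced by $q_0,q_1$ on the
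five-dimensional space
\[
 G_a=\{x:b_0(a,x)=b_0(\Theta a,x)=0\}/\langle a\rangle.
\]
Let $W'$ consist of the points $[a:z]$ for which $q_2(a)\ne0$ and
$\det(s\rho_0+t\rho_1)$ has five distinct roots. It is dense, by
Proposition~\ref{prop:known}(1) applied to $Z$.

Take $[a:z]\in W'(K)$. We have $b_0(a,\Theta a)=q_1(a)=0$. Hence $\Theta a$
defines an anisotropic vector in $a^\perp/\langle a\rangle$, whose orthogonal
complement is $G_a$. It follows that
\begin{equation}\label{eq:witt}
 q_0\cong\HH\perp\langle q_2(a)\rangle\perp\rho_0.
\end{equation}
Since $\phi$ represents $q_2(a)$, we have $\phi\cong\langle q_2(a),u\rangle$ for
some $u\in K^*$. Witt cancellation gives
$\rho_0\cong2\HH\perp\langle u\rangle$.

Put $p=(a,0)\in X(K)$. Then $E_p=G_a\oplus Ke$, and $Y_p\subset\PP^5$ is given by
\[
 \rho_0(x)=\rho_1(x)+cy^2=0.
\]
Its determinant $ct\det(s\rho_0+t\rho_1)$ has six distinct roots because
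$\rho_0$ is nonsingular, so $Y_p$ is smooth. The first quadric contains the
plane spanned by $e$ and a maximal totally isotropic subspace of $\rho_0$.
Moreover, $Y_p$ has points over every completion of $K$, by
Lemma~\ref{lem:plane}. Proposition~\ref{prop:known}(4) now gives a $K$-point of
$Y_p$, and hence a line through $p$.
\end{proof}

\subsection{A point of odd degree}

We need the following case of the fibration theorem of Harpaz and Wittenberg
\cite[Theorem~1.3 and Section~8]{HW}. It concerns the local--global property
for zero-cycles that is denoted by (E) in \cite{HW}. We use nothing about this
property beyond what is stated here. All the varieties in the statement are
smooth, projective and geometrically integral over a number field.

\begin{proposition}\label{prop:HW}
\leavevmode
\begin{enumerate}
\item Curves of genus zero satisfy \textup{(E)}.
\item Let $V\to B$ be a dominant morphism with rationally connected geometric
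generic fibre, where $B$ is a projective space or a curve of genus zero. If the
fibres over the closed points of a dense open subset of $B$ satisfy
\textup{(E)}, then so does $V$.
\item If $V/k$ satisfies \textup{(E)}, $V(\A_k)\ne\varnothing$, and
$\Br(k)\to\Br(V)$ is surjective, then $V$ has a zero-cycle of degree one.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:odd}
The variety $W'$ has a closed point of odd degree.
\end{lemma}

\begin{proof}
We first exhibit $k(W')$ as a tower of function fields of conics. By
Lemma~\ref{lem:local} and Proposition~\ref{prop:known}(3), the variety $Z$ has a
$k$-point. By \cite[Theorem~3.2]{CSS}, the field $k(Z)$ is then the function
field of a quadric $\sum_{i=1}^6c_iy_i^2=0$ with $c_i\in k(t)^*$. Equivalently,
it is the function field of the smooth conic
\[
 c_1y_1^2+c_2y_2^2+(c_3+c_4u_4^2+c_5u_5^2+c_6u_6^2)y_3^2=0
\]
over $k(t,u_4,u_5,u_6)$. In turn, $k(W')$ is the function field of a smooth conic
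over $k(Z)$. We may thus choose smooth projective models of $W'$ and $Z$, with
morphisms
\[
 W\longrightarrow\widetilde Z\longrightarrow\PP^4
\]
whose generic fibres are smooth conics. Over a dense open subset of $\PP^4$, the
fibres of $W$ are geometrically rational surfaces, fibred in conics over a curve
of genus zero. Two applications of Proposition~\ref{prop:HW}(2) show that $W$
satisfies (E). We have $W(\A_k)\ne\varnothing$ by Lemma~\ref{lem:local} and the
Lang--Nishimura lemma.

Next let $\beta\in\Br(W)$. The Brauer group of a smooth projective conic is a
quotient of that of its ground field \cite[Section~7.2]{CTS}, so $\beta$ comes
from a class $\beta_0\in\Br(k(Z))$. Write $\phi\cong\mu\langle1,-\delta\rangle$.
Over the generic point of any prime divisor other than $D$, the fibre of
$W^\circ\to Z$ is geometrically integral, so the residue of $\beta_0$ there
vanishes. Over the generic point of $D$ the fibre is reduced, and consists of two
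lines defined over $k(D)(\sqrt\delta)$. The residue of $\beta_0$ at $D$ is
therefore either trivial or the class of $\delta$.

The quaternion class $\alpha=(\delta,\mu q_2(x)/x_1^2)$ has residue $\delta$ at
$D$, has no other residue, and vanishes in $\Br(k(W))$. After subtracting
$\alpha$ if necessary, we may assume by purity that $\beta_0\in\Br(Z)$. But
$\Br(k)\to\Br(Z)$ is surjective, since $Z$ is a smooth complete intersection of
dimension at least three \cite[Section~8.3]{CTS}. Hence $\beta$ is constant.

Proposition~\ref{prop:HW}(3) gives a zero-cycle of degree one on $W$. By the
moving lemma we may assume that it is supported on an open subset common to $W$
and $W'$. One of the points in its support has odd degree.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{thm:lines} and Corollary~\ref{cor:planes}]
The theorem is the case $r=1$ of the corollary. In view of
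Proposition~\ref{prop:known}(5), it is enough to find one $r$-plane over $k$.

Suppose first that $n\geq3r+7$. We use induction on $r$, starting from
Proposition~\ref{prop:known}(3) when $r=0$. For $r\geq1$, choose $p$ by
Proposition~\ref{prop:step} with $s=r$. Then $Y_p$ has $n-3\geq3(r-1)+7$
variables. It contains an $(r-1)$-plane over $k$ by induction, which gives an
$r$-plane on $X$.

Suppose next that $n=9$ and $r=1$. The form $\det(sQ_0+tQ_1)$ has odd degree, so
it has a root over an extension of odd degree. Passing to this extension
preserves the hypothesis, and is permitted by Proposition~\ref{prop:known}(2).
After a change of generators we are in the setting of
Section~\ref{sec:singular}. Lemmas~\ref{lem:conic} and~\ref{lem:odd} give a line
over an extension of odd degree, and so a line over $k$.

Finally, let $n=3r+6$ with $r\geq2$. Then $n\geq2(r+1)+6$, and
Proposition~\ref{prop:step} applies with $s=r+1$. It yields a smooth $Y_p$ in
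$3(r-1)+6$ variables with $F_r(Y_p)(\A_k)\ne\varnothing$. We conclude by
induction.
\end{proof}

\begin{remark}\label{rem:limit}
When $n=9$, a line over $k_v$ only shows that $q_0$ has Witt index at least two
over $k_v$. If the index is exactly two, then \eqref{eq:witt} shows that $\rho_0$
cannot contain $2\HH$ over any extension of $k$ of odd degree. This is why we
assume the existence of local planes.
\end{remark}

\section{Almost all pairs of quadrics}\label{sec:density}

\subsection{Heights and local densities}

In this section $n\in\{8,9\}$, and we put
\[
 m=n-2,\qquad N=n(n+1)/2.
\]
The archimedean places are grouped into a single index $v=\infty$. Haar measures
are normalised so that $\oo_v$ and $k_\infty/\oo$ have volume one. For finite $v$,
let $|x|_v$ be the largest normalised absolute value of a coordinate of $x$. Let
$|x|_\infty$ be the product of the corresponding maxima over the archimedean
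places. A subspace $U\subset k^M$ with basis $x_1,\dots,x_s$ has height
$\hgt(U)=\prod_v|x_1\wedge\dots\wedge x_s|_v$. Its annihilator is denoted by
$U^\perp$.

\begin{lemma}\label{lem:gon}
Let $U\subset k^M$ have dimension $s$, and let $Y\geq1$.
\begin{enumerate}
\item We have $\hgt(U^\perp)=\hgt(U)$, and $U\cap\oo^M$ has covolume
$\asymp\hgt(U)$. There are $O(Y^M)$ subspaces of height at most $Y$.
\item If $U$ is spanned by integral vectors of size $O(Y)$, then any translate of
$U$ contains $O(Y^s/\hgt(U))$ integral vectors of size $O(Y)$.
\item If $s=2$, then $U$ has a basis of integral vectors $a,b$ with
$\|a\|\leq\|b\|$ and $\|a\|\|b\|\asymp\hgt(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is due to Schmidt \cite{Sch}. In (2), the lattice $U\cap\oo^M$ has a
fundamental domain of diameter $O(Y^{1/d})$, and we compare volumes. Part (3)
follows from Minkowski's second theorem, since the successive minima of an
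$\oo$-lattice fall into blocks of $d$ comparable numbers.
\end{proof}

Let $\cV\cong\A^{2N}$ be the space of pairs $Q=(Q_0,Q_1)$, and let $\cM$ be the
scheme of $m\times n$ matrices of rank $m$. Thus $\cM(\oo)$ consists of the
surjections $\oo^n\to\oo^m$. We regard the rows $\xi_1,\dots,\xi_m$ of
$\xi\in\cM$ as linear forms, and put $\Lambda_\xi=\ker\xi$. Choose a basis $a,b$
of $\Lambda_\xi$ such that $a\wedge b$ is the vector of signed maximal minors of
$\xi$. Let
\[
 \rho_\xi:\cV\longrightarrow\A^6
\]
send $Q$ to the coefficients of the binary forms $Q_i(sa+tb)$. For a map $\rho$
to $k_v^c$ which is a submersion along its zero set, we write
$\delta(\rho(x))\,dx$ for the Leray measure on that set. A different choice of
$a,b$ changes $\rho_\xi$ by a matrix of determinant one, and so does not affect
the measures below.

Let $\cU_v$ be the set of pairs in $\cV(\oo_v)$, or in $\cV(k_\infty)$ if
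$v=\infty$, which define a smooth intersection over $k_v$ containing a
$k_v$-line. By Proposition~\ref{prop:known}(1), the map $\xi\mapsto\rho_\xi Q$ is
a submersion along its zero set whenever $Q$ defines a smooth intersection. Hence
$\cU_v$ is open. By compactness of the Grassmannian, its boundary lies in the
discriminant locus and has measure zero.

Let $w_\infty\geq0$ be a continuous function of compact support on
$\cM(k_\infty)$. For finite $v$, let $w_v$ be the indicator function of
$\cM(\oo_v)$ divided by its volume. The local density
\[
 \sigma_v(Q)=\int w_v(\xi)\,\delta(\rho_\xi Q)\,d\xi
\]
is continuous on $\cU_v$. It is positive there if $v$ is finite, and we may
choose $w_\infty$ so that $\sigma_\infty$ is positive on any given compact subset
of $\cU_\infty$.

Fix a finite set $S$ of places containing $\infty$, and put
$\sigma=\prod_{v\in S}\sigma_v$. A \emph{test function} is a product
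$u=\prod_{v\in S}u_v$, where $u_v\geq0$ is continuous with compact support in
$\cU_v$. For $v\notin S$ we let $u_v$ be the indicator function of $\cV(\oo_v)$.
For $Q\in\cV(\oo)$ we set
\[
 u_A(Q)=u_\infty(A^{-1/d}Q)\prod_{v\ne\infty}u_v(Q),\qquad
 \langle u,F\rangle=A^{-2N}\sum_{Q\in\cV(\oo)}u_A(Q)F(Q).
\]
All limits are taken as $A\to\infty$.

\begin{lemma}\label{lem:riemann}
Let $\rho:\cV(k)\to k^c$ be linear and surjective, with kernel $U$. If $U$ is
spanned by integral vectors of size $O(A)$, then
\[
 A^{c-2N}\sum_{Q\in U\cap\cV(\oo)}u_A(Q)\ll\frac1{\hgt(U)}.
\]
If $U$ is spanned by integral vectors of size at most $\varepsilon(A)A$, for a
fixed function $\varepsilon(A)\to0$, then uniformly in $\rho$ the left hand side
equals
\[
 \prod_v\int u_v(Q)\,\delta(\rho Q)\,dQ+o\Bigl(\frac1{\hgt(U)}\Bigr).
\]
\end{lemma}

\begin{proof}
The bound is Lemma~\ref{lem:gon}(2). It allows us to assume, by uniform
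approximation, that the finite part of $u$ depends only on $Q$ modulo a fixed
integer. The sum over each residue class is then a Riemann sum for the uniformly
continuous function $u_\infty$ on $U\otimes\RR$, with mesh tending to zero. The
resulting main term is the integral of $u_A$ over $U(\A_k)$, for the Haar measure
giving $U(\A_k)/U$ volume one. By the product formula, this is the product of the
Leray measures.
\end{proof}

\subsection{The counting function}

Let $\lambda,C\geq1$ be fixed, and put
\[
 P=\lambda A^{1/2},\qquad H=P^m,\qquad B=H^{1/2},\qquad R=PB.
\]
For $\xi\in\cM(\oo)$ let $w(\xi)=w_\infty(P^{-1/d}\xi)$. Whenever a function on
$\cM(k_\infty)$ is evaluated at a point of $\cM(\oo)$, the same rescaling is
understood. If $w(\xi)>0$, then $\|\xi\|\ll P$ and $\hgt(\Lambda_\xi)\asymp H$.
Only $O(1)$ such $\xi$ have a given kernel, since any two differ by an element of
$\mathrm{GL}_m(\oo)$ that is bounded in terms of $w_\infty$.

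The complement of $\cM$ in affine space has codimension three, so
$\gamma=\prod_{v\ne\infty}\vol\cM(\oo_v)$ is positive. Let $S'\ni\infty$ be finite
and let $F$ be continuous on
$\cM(k_\infty)\times\prod_{v\in S'\setminus\{\infty\}}\cM(\oo_v)$. Ekedahl's sieve
\cite{Eke}, applied after restriction of scalars, gives
\begin{equation}\label{eq:equi}
 \frac1{\gamma H^n}\sum_{\xi\in\cM(\oo)}w(\xi)F(\xi)\longrightarrow
 \int F\prod_{v\in S'}w_v.
\end{equation}

Let $\cL$ be the set of $\xi\in\cM(\oo)$ with $w(\xi)>0$ for which $\Lambda_\xi$
is spanned by integral vectors of size at most $CB$. We count lines using
\[
 \nu(Q)=\frac1\kappa\sum_{\substack{\xi\in\cL\\ \rho_\xi Q=0}}w(\xi),
 \qquad \kappa=\gamma H^{n-6}A^{-6}.
\]
Note that $\kappa=\gamma\lambda^{12}$ if $n=8$, while $\kappa\to\infty$ if $n=9$.

\begin{proposition}\label{prop:moments}
For any test function $u$ we have
\begin{align}
 \liminf\,\langle u,\nu\rangle&\geq\int u\sigma-O(C^{-2}),\label{eq:first}\\
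 \limsup\,\langle u,\nu^2\rangle&\leq\mathfrak G_S\int u\sigma^2+O(\lambda^{-12}).
 \label{eq:second}
\end{align}
The implied constants are independent of $\lambda$ and $C$. The number
$\mathfrak G_S\geq1$ depends only on $k,n,S$, and tends to $1$ as $S$ exhausts the
places of $k$.
\end{proposition}

\begin{proof}[Proof of \eqref{eq:first}]
The forms vanishing on $\Lambda_\xi$ are spanned by the products $\xi_ix_j$, which
have size $O(P)=o(A)$. Put $J_v(\xi)=\int u_v(Q)\delta(\rho_\xi Q)\,dQ$. This
equals $1$ for $v\notin S$, since $\rho_\xi$ is surjective over $\oo_v$. Rescaling
$\xi$ by $P^{-1/d}$ multiplies the Leray measure at $\infty$ by $H^6$.
Lemma~\ref{lem:riemann} therefore gives
\[
 \sum_{\rho_\xi Q=0}u_A(Q)=A^{2N-6}H^{-6}\Bigl(\prod_{v\in S}J_v(\xi)+o(1)\Bigr),
\]
uniformly for $w(\xi)>0$. We have $\int w_vJ_v=\int u_v\sigma_v$ by Fubini's
theorem. If we drop the last condition in the definition of $\cL$, then
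\eqref{eq:equi} shows that the first moment tends to $\int u\sigma$. In particular,
\begin{equation}\label{eq:upper}
 \limsup\,\langle u,\nu\rangle\leq\int u\sigma.
\end{equation}

It remains to show that this condition excludes only $O(C^{-2}H^n)$ kernels. For
an excluded kernel, the basis in Lemma~\ref{lem:gon}(3) has $\|b\|>CB$, so
$\|a\|\asymp Y$ for a power of two $Y\ll B/C$. There are $O(H^n)$ pairs of
integral vectors of sizes $O(Y)$ and $O(H/Y)$. Each kernel accounts for
$\gg H/Y^2$ of them, namely the pairs $(a,b+ta)$ with $t\in\oo$ and
$\|t\|\ll H/Y^2$. Hence there are $O(H^{n-1}Y^2)$ kernels for each $Y$, and we sum
over $Y$.
\end{proof}

\subsection{Pairs of lines}

In this subsection the implied constants may depend on $u,w_\infty,\lambda$ and
$C$. Since $A\asymp P^2$ and $4N-12=m(2n+6)$, we have
\begin{equation}\label{eq:sizes}
 R^{2m}=H^n,\qquad \kappa A^{2N}\asymp H^{3n}.
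\end{equation}
We call a pair $(\xi,\eta)$ \emph{skew} if $\Lambda_\xi\cap\Lambda_\eta=0$. In this
case $\rho_{\xi,\eta}=(\rho_\xi,\rho_\eta)$ maps onto $\A^{12}$. Writing $a,b$ and
$a',b'$ for the chosen bases, we put
\[
 T_v=\frac{|a\wedge b|_v\,|a'\wedge b'|_v}{|a\wedge b\wedge a'\wedge b'|_v}.
\]
Then $T_\infty\gg1$, and for finite $v$ the number $T_v$ is a nonnegative power of
the order $q_v$ of the residue field. For pairs defined over $k$ we let
$T=\prod_vT_v$.

\begin{lemma}\label{lem:angles}
For a skew pair over $k_v$ we have
\[
 |{\textstyle\bigwedge^{12}}\rho_{\xi,\eta}|_v\gg
 |a\wedge b|_v^6\,|a'\wedge b'|_v^6\,T_v^{-3},
\]
with implied constant $1$ if $v$ is finite. Moreover, for finite $v$,
\[
 1\leq\iint T_v^3\,w_v(\xi)w_v(\eta)\,d\xi\,d\eta\leq1+O(q_v^{-2}).
\]
\end{lemma}

\begin{proof}
Both sides of the first inequality transform in the same way under a change of
either basis. We treat the archimedean places one at a time. Using the Smith normal
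form or the singular value decomposition, we may make an integral or unitary change
of coordinates and assume that
\[
 a=e_1,\quad b=e_2,\quad a'=c_1e_1+s_1e_3,\quad b'=c_2e_2+s_2e_4.
\]
Here each $(c_i,s_i)$ is a unit vector and $0<|s_1|_v\leq|s_2|_v$. Thus
$T_v\asymp|s_1s_2|_v^{-1}$. Let $g=\sum_{i\leq j}g_{ij}x_ix_j$. Modulo
$g_{11},g_{12},g_{22}$, the coefficients of $g(sa'+tb')$ are
\[
 s_1(c_1g_{13}+s_1g_{33}),\quad
 s_2(c_1g_{14}+s_1g_{34})+s_1c_2g_{23},\quad
 s_2(c_2g_{24}+s_2g_{44}).
\]
These involve disjoint sets of variables, and their norms have orders
$|s_1|_v,|s_2|_v,|s_2|_v$. As there are two forms, the left hand side has order
$|s_1s_2^2|_v^2\geq|s_1s_2|_v^3$. At a finite place all these orders of magnitude
are exact.

Now let $v$ be finite and fix $\eta\in\cM(\oo_v)$. The distribution of
$\Lambda_\xi$ is invariant under $\mathrm{GL}_n(\oo_v)$. We may therefore take its
basis $(a,b)$ to be uniformly distributed in $\oo_v^{2n}$, conditioned on being
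independent modulo $v$. This event has probability $\gg1$, and on it
$T_v=|\eta a\wedge\eta b|_v^{-1}$. Before conditioning, $(x,y)=(\eta a,\eta b)$ is
uniform in $\oo_v^{2m}$. Splitting according to $|x|_v=q_v^{-i}$, we see that
$|x\wedge y|_v=q_v^{-j}$ has probability at most
\[
 \sum_{0\leq i\leq j}q_v^{-im-(j-i)(m-1)}\ll q_v^{-j(m-1)}\leq q_v^{-5j}.
\]
Multiplying by $q_v^{3j}$ and summing over $j\geq1$ completes the proof.
\end{proof}

We define $\mathfrak G_S$ to be the product over $v\notin S$ of the integrals in
Lemma~\ref{lem:angles}. It has the properties claimed in
Proposition~\ref{prop:moments}. The next result handles lines which meet, or nearly
meet.

\begin{lemma}\label{lem:tails}
Fix $\eta\in\cL$.
\begin{enumerate}
\item We have $\sum_\xi T^{7/2}\ll H^n$, where the sum is over $\xi\in\cL$ such
that $(\xi,\eta)$ is skew.
\item There are $O(H^{2n}/R)$ pairs $(\xi,Q)\in\cL\times\cV(\oo)$ with
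$\|Q\|\ll A$, $\dim(\Lambda_\xi\cap\Lambda_\eta)=1$ and
$\rho_\xi Q=\rho_\eta Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We sort the $\xi$ according to the space $U=\eta(\Lambda_\xi)\subset k^m$, of
dimension $j\in\{1,2\}$. Let $a,b$ now be integral vectors of size $O(B)$ spanning
$\Lambda_\xi$. Then $\eta a,\eta b$ have size $O(R)$ and span $U$, so
$\hgt(U)\ll R^j$. By Lemma~\ref{lem:gon}(2) applied to $\Lambda_\eta$, these two
vectors determine $a,b$ up to $O(1)$ choices. Hence each $U$ arises from
\begin{equation}\label{eq:fibre}
 O\bigl(R^{2j}\hgt(U)^{-2}\bigr)
\end{equation}
matrices $\xi$.

Suppose that $j=2$. The isomorphism $k_v^n/\Lambda_\eta\to k_v^m$ induced by $\eta$
preserves norms at finite places, and multiplies them by a factor $\asymp P$ at
$\infty$. Thus $T\asymp HP^2/\hgt(U)=R^2/\hgt(U)$. Since $m>11/2$,
Lemma~\ref{lem:gon}(1) gives
\[
 \sum_\xi T^{7/2}\ll\sum_{\hgt(U)\ll R^2}\Bigl(\frac{R^2}{\hgt(U)}\Bigr)^{11/2}
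 \ll R^{2m}=H^n.
\]

Suppose that $j=1$. We claim that an integral form $g$ of size $O(A)$ vanishing on
$\Lambda_\eta$ can be written as $g=\sum_i\eta_il_i$, with integral linear forms
$l_i$ of size $O(P)$. There is an integral solution, because the $\eta_i$ extend to
a basis for the linear forms over $\oo$. There is a solution over $k_\infty$ of size
$O(A/P)=O(P)$, because $w_\infty$ has compact support. Their difference has the
shape $(\sum_h\omega_{ih}\eta_h)_i$ for an alternating matrix $\omega$. Rounding
$\omega$ to an integral alternating matrix proves the claim.

Let $z$ be a nonzero vector among $\eta a,\eta b$. On $\Lambda_\xi$ we have
$\eta_i=z_i\zeta$ for a nonzero linear form $\zeta$, and so
$g=\zeta\sum_iz_il_i$. If $g$ also vanishes on $\Lambda_\xi$, then the vectors
$(l_i(a))_i$ and $(l_i(b))_i$ lie in $U^\perp$. They have size $O(R)$, as do the
vectors $z_ie_h-z_he_i$ spanning $U^\perp$. There are therefore
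$O(R^{m-1}/\hgt(U))$ choices for each. Once they are fixed, each $l_i$ lies in a
given translate of $\Lambda_\xi^\perp$, which leaves $O(P^m/H)=O(1)$ choices.

Applying this to both $Q_0$ and $Q_1$, we find $O(R^{4m-4}\hgt(U)^{-4})$ pairs $Q$
for each $\xi$. By \eqref{eq:fibre} and the bound $m\leq7$, the total is
\[
 \ll R^{4m-2}\sum_{\hgt(U)\ll R}\hgt(U)^{-6}\ll R^{4m-1}=H^{2n}/R.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:generic}
For every skew pair in $\cL^2$, the kernel of $\rho_{\xi,\eta}$ is spanned by
integral vectors of size $O(A)$. There is a function $\varepsilon(A)\to0$ such that,
with $o(H^{2n})$ exceptions, it is spanned by integral vectors of size at most
$\varepsilon(A)A$.
\end{lemma}

\begin{proof}
The kernel is the sum of two copies of the space $U$ of quadratic forms vanishing on
$\Lambda_\xi$ and $\Lambda_\eta$. In coordinates adapted to the two skew lines, one
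sees that $U$ has dimension $N-6$ and is spanned by the $m^2$ products
$\xi_i\eta_j$. These have size $O(P^2)=O(A)$.

For the second assertion it suffices to treat each fixed $\varepsilon>0$. Let
$\Gamma$ be the lattice of integral forms in $U$, and suppose that its vectors of
size at most $\varepsilon A$ do not span $U$. By Mahler's transference theorem there
is a nonzero homomorphism $\psi:\Gamma\to\ZZ$ with
\[
 |\psi(g)|\ll\bigl(\|g\|/(\varepsilon A)\bigr)^{1/d}.
\]
Write $\psi=\operatorname{Tr}_{k/\QQ}\circ\varphi$, with $\varphi:U\to k$ linear over
$k$. The numbers $\varphi(\xi_i\eta_j)$ lie in the inverse different and are bounded
independently of $A$. They therefore form one of a finite set of nonzero matrices
$M$. On extending $\varphi$ to all quadratic forms, we obtain
\begin{equation}\label{eq:matrix}
 M=\xi F\eta^{\mathrm t}\quad\text{for some symmetric $n\times n$ matrix $F$.}
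\end{equation}

Fix $M\ne0$. The pairs $(\xi,\eta)$ over $\overline k$ satisfying \eqref{eq:matrix}
form a constructible set, and we claim that it is not Zariski dense. Otherwise we
could choose a skew pair in its interior. The set would then contain $(g\xi,h\eta)$
for general $g,h\in\mathrm{GL}_m$. Thus the image of
$F\mapsto\xi F\eta^{\mathrm t}$ would contain $g^{-1}M(h^{\mathrm t})^{-1}$ for general
$g,h$, and hence for all $g,h$. These matrices span the space of all $m\times m$
matrices. But the map is dual to multiplication of the $\xi_i$ by the $\eta_j$, so
its rank is $N-6$. This is a contradiction, since $(N-6,m^2)$ is $(30,36)$ or
$(39,49)$.

The exceptional pairs thus lie on a hypersurface independent of $A$, which contains
$o(P^{2mn})=o(H^{2n})$ integral points of size $O(P)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of \eqref{eq:second}]
We have
\[
 \langle u,\nu^2\rangle=\frac1{\kappa^2A^{2N}}\sum_{\xi,\eta\in\cL}w(\xi)w(\eta)
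 \sum_{\rho_\xi Q=\rho_\eta Q=0}u_A(Q).
\]
The pairs with $\Lambda_\xi=\Lambda_\eta$ contribute
$O(\kappa^{-1}\langle u,\nu\rangle)$, with a constant depending only on $w_\infty$.
By \eqref{eq:upper}, this accounts for the term $O(\lambda^{-12})$. The pairs with
$\dim(\Lambda_\xi\cap\Lambda_\eta)=1$ contribute $O(1/(\kappa R))=o(1)$, by
Lemma~\ref{lem:tails}(2) and \eqref{eq:sizes}.

For a skew pair, Lemma~\ref{lem:angles} gives
$\hgt(\ker\rho_{\xi,\eta})\gg H^{12}T^{-3}$. By Lemmas~\ref{lem:riemann}
and~\ref{lem:generic}, such a pair contributes $O(T^3H^{-2n})$. Fix a large number
$T_0$. The pairs with $T>T_0$ contribute $O_{\lambda,C}(T_0^{-1/2})$ in total, by
Lemma~\ref{lem:tails}(1). Among those with $T\leq T_0$, the exceptions in
Lemma~\ref{lem:generic} contribute $o(1)$. By Lemma~\ref{lem:riemann}, the others
contribute at most
\begin{equation}\label{eq:main}
 \frac1{(\gamma H^n)^2}\sum_{T\leq T_0}w(\xi)w(\eta)\prod_vJ_v(\xi,\eta)+o(1),
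\end{equation}
where $J_v(\xi,\eta)=\int u_v(Q)\delta(\rho_{\xi,\eta}Q)\,dQ$. For $v\notin S$ we have
\[
 J_v(\xi,\eta)=|{\textstyle\bigwedge^{12}}\rho_{\xi,\eta}|_v^{-1}\leq T_v^3.
\]

The condition $T\leq T_0$ forces $T_v\leq T_1$ for all $v$, where $T_1\ll T_0$. It
also forces $T_v=1$ outside a finite set $S'\supset S$ depending on $T_0$. Let
$\chi:[0,\infty)\to[0,1]$ be continuous of compact support and equal to $1$ on
$[0,T_1]$. The product in \eqref{eq:main} is at most
\[
 \prod_{v\in S}\chi(T_v)J_v(\xi,\eta)\prod_{v\in S'\setminus S}\chi(T_v)T_v^3.
\]
This extends by zero to a continuous function of all pairs $(\xi,\eta)$, so we may
apply \eqref{eq:equi} in both variables. We deduce that the upper limit of
\eqref{eq:main} is at most
\[
 \mathfrak G_S\prod_{v\in S}\iint_{\mathrm{skew}}
 J_v(\xi,\eta)w_v(\xi)w_v(\eta)\,d\xi\,d\eta.
\]
The factor at $v$ is the integral of $u_v(Q)w_v(\xi)w_v(\eta)$ against
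$\delta(\rho_\xi Q)\delta(\rho_\eta Q)$, taken over the triples with $(\xi,\eta)$
skew. Dropping this restriction and integrating over $\xi,\eta$ first, we bound it by
$\int u_v\sigma_v^2$. We now let $T_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The pairs that do not define a smooth intersection lie on a hypersurface and have
density zero. Let $\cE\subset\cV(\oo)$ be the set of the remaining pairs for which
$F_1(X)$ has an adelic point but no rational point. By
Proposition~\ref{prop:known}(5), the first assertion will follow once we show that
$\cE$ has density zero.

Given a test function $u$, choose $w_\infty$ so that $\sigma$ is positive on its
support. Then $u/\sigma$ and $u/\sigma^2$ are also test functions. Let $E$ be the
indicator function of the pairs with no $k$-line. These have $\nu=0$, so
$E\leq(1-\nu/\sigma)^2$ on the support of $u$. Hence
\[
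 \langle u,E\rangle\leq\langle u,1\rangle-2\langle u/\sigma,\nu\rangle
 +\langle u/\sigma^2,\nu^2\rangle.
\]
We apply Proposition~\ref{prop:moments} and then let $\lambda,C\to\infty$. Since the
left hand side does not depend on them, we obtain
\begin{equation}\label{eq:final}
 \limsup\,\langle u,E\rangle\leq(\mathfrak G_S-1)\int u.
\end{equation}

After rescaling at $\infty$, every element of $\cE$ of size at most $A$ lies in
\[
 \Omega=\{Q\in\cU_\infty:\|Q\|<2\}\times\prod_{v\in S\setminus\{\infty\}}\cU_v.
\]
This set is open, its boundary has measure zero, and its volume is bounded
independently of $S$. Given $\varepsilon>0$, choose a test function $u\leq1$
supported in $\Omega$ with $\int u\geq\vol(\Omega)-\varepsilon$. Equidistribution of
$\cV(\oo)$ and \eqref{eq:final} give
\[
 \limsup A^{-2N}\#\{Q\in\cE:\|Q\|\leq A\}
 \leq\varepsilon+(\mathfrak G_S-1)\vol(\Omega).
\]
On letting $\varepsilon\to0$ and enlarging $S$, we see that $\cE$ has density zero.

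Finally, choose $S$ so that $\mathfrak G_S<2$. Each $\cU_v$ is nonempty, so there is a
nonzero test function $u\leq1$ supported where $\|Q\|\leq1$. Then \eqref{eq:final}
gives $\liminf\langle u,1-E\rangle>0$, which proves the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR}
T. Browning, S. Chan and N. Rome,
Rational lines on pairs of quadrics and cubic hypersurfaces.
Preprint, 2026. (arXiv:2611.17764)

\bibitem{BLS}
T. Browning, P. Le Boudec and W. Sawin,
The Hasse principle for random Fano hypersurfaces.
\emph{Ann. of Math.} \textbf{197} (2023), 1115--1203.

\bibitem{CT}
J.-L. Colliot-Th\'el\`ene,
Retour sur l'arithm\'etique des intersections de deux quadriques,
with an appendix by A. Kuznetsov.
\emph{J. reine angew. Math.} \textbf{806} (2024), 147--185.

\bibitem{CSS}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer,
Intersections of two quadrics and Ch\^atelet surfaces, I and II.
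\emph{J. reine angew. Math.} \textbf{373} (1987), 37--107;
\textbf{374} (1987), 72--168.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov,
\emph{The Brauer--Grothendieck group}. Springer, 2021.

\bibitem{Eke}
T. Ekedahl, An infinite version of the Chinese remainder theorem.
\emph{Comment. Math. Univ. St. Paul.} \textbf{40} (1991), 53--59.

\bibitem{HW}
Y. Harpaz and O. Wittenberg,
On the fibration method for zero-cycles and rational points.
\emph{Ann. of Math.} \textbf{183} (2016), 229--295.

\bibitem{HB}
D. R. Heath-Brown, Zeros of pairs of quadratic forms.
\emph{J. reine angew. Math.} \textbf{739} (2018), 41--80.

\bibitem{IP}
J. N. Iyer and R. Parimala,
Period-index problem for hyperelliptic curves. Preprint, 2022.

\bibitem{JS}
L. Ji and F. Suzuki,
Arithmetic and birational properties of linear spaces on intersections of two
quadrics. (arXiv:2402.18857)

\bibitem{MS}
A. Morgan and A. N. Skorobogatov,
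Hasse principle for intersections of two quadrics via Kummer surfaces.
(arXiv:2407.16459)

\bibitem{Sal}
P. Salberger,
On the arithmetic of intersections of two quadrics containing a conic.
Preprint, 1993. (arXiv:2305.02289)

\bibitem{Sch}
W. M. Schmidt,
On heights of algebraic subspaces and diophantine approximations.
\emph{Ann. of Math.} \textbf{85} (1967), 430--472.

\bibitem{Wei}
D. Wei, Intersections of two quadrics in $\mathbf P^5$ and $\mathbf P^6$.
Preprint, 2026. (arXiv:2612.12782)

\end{thebibliography}

\end{document}
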